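\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\LP}{\mathbb{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\enc}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Edge-skeleton computation without oracle conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many polytopes are accessible only through an oracle for linear optimization.
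Emiris, Fisikopoulos and G\"artner proved that such an oracle, together with a
superset of the edge directions, suffices to list all vertices and edges in
total polynomial time. Their proof applies the equivalence of optimization and
separation twice, one application inside the other. We give an elementary
proof, within the same time bound, that does not use this equivalence. At each
vertex we put the candidate directions in an order in which at most one oracle
call decides each of them. The same call returns the other endpoint of the
edge, if there is one. All linear programs that occur are written explicitly in
the given directions. Consequently, any strongly polynomial algorithm for
linear programming yields a strongly total polynomial one for the
edge-skeleton.
\end{abstract}

\section{Introduction}

A convex polytope may have a short description and exponentially many vertices.
An algorithm that lists them is therefore considered efficient if it takes
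\emph{total polynomial} time, that is, time polynomial in the combined size of
its input and output. The same standard applies to the \emph{edge-skeleton},
the graph formed by the vertices and edges.

We consider the following problem. A polytope $P\subseteq\RR^d$ is presented by
an \emph{optimization oracle}, which maximizes any linear function over $P$. A
finite set $D$ is known to include the direction of each edge of $P$, possibly
among many other vectors. The task is to find the edge-skeleton.

Onn and Rothblum~\cite{OR07} find the vertices from this input with
$O(|D|^{d-1})$ oracle calls, one for each vertex of the zonotope generated by
$D$. This is polynomial when $d$ is fixed.

The closest earlier work is that of Emiris, Fisikopoulos and
G\"artner~\cite{EFG16}, whose main theorem gives total polynomial time in
variable dimension. From each vertex they shoot a ray in every direction of
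$D$, find where it leaves $P$, and keep the exit points that span extreme rays.
The ray shooting rests on the equivalence of optimization and
separation~\cite[Theorem~6.4.9]{GLS93}, and hence on the ellipsoid method for
oracles. Optimization over $P$ is converted to separation from $P$, and
separation from the part of a ray inside $P$ is converted back to optimization.
We know of no other proof of their theorem.

\subsection{Applications}

In~\cite{EFG16} the theorem is applied to signed Minkowski sums, to secondary,
resultant and discriminant polytopes, and to convex combinatorial optimization.
These applications only supply an oracle and a set of directions, so the
algorithm below can be substituted in each of them.

\subsection{Our contribution}

We prove the main theorem of~\cite{EFG16}, under the same hypotheses and within
the same time bound, by a different algorithm that calls the given oracle
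directly. It needs no separation oracle, no ray shooting, and no knowledge of
the bitsize of $P$. The only subroutine is explicit linear programming, whose
cost is already a parameter of the theorem.

The idea is as follows. At a vertex $v$, keep a set of candidate directions
that includes those of all edges at $v$. If a candidate $g$ spans an extreme
ray of the cone of candidates, some linear function increases along $g$ and
decreases along all the others. Then $v$ fails to be optimal exactly when an
edge leaves $v$ in direction $g$. If the increase is slight enough, the optimum
is the other end of that edge. So one query either deletes $g$ or finds a
neighbor.

Two ingredients are borrowed. Reaching a neighbor by pushing an objective just
across a wall of the normal cone is familiar from Gr\"obner walks and
fans~\cite{CKM97,FJT07}. Related tests for extreme rays are used for Minkowski
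sums~\cite{Fuk04} and zonotopes~\cite{DP19}. In those settings generators of the
cone at $v$ are available. Here the known cone may be too large, and the oracle
is used to trim it. Second, our rule for finding an extreme candidate that has
not yet been tested is the step of Clarkson's extreme point
algorithm~\cite{Cla94}.

\paragraph{Outline}
Section~\ref{sect:prelim} fixes the model and recalls the bound to be proved.
Section~\ref{sect:alg} contains the algorithm, the proof, and a consequence for
the real RAM. Section~\ref{sect:concl} closes with some remarks.

\section{Polytopes, oracles and edge directions}\label{sect:prelim}

Throughout, $P\subseteq\RR^d$ is a nonempty polytope with $n$ vertices, not
necessarily full-dimensional. The oracle $\OPT_P(c)$ returns some point of $P$
that maximizes $c^Tx$. A vector $a$ \emph{exposes} the vertex $v$ if $v$ is the
only maximizer of $a^Tx$ over $P$. In that case $\OPT_P(a)$ must return $v$.

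\begin{definition}
A finite set $D\subseteq\RR^d$ is a \emph{superset of the edge directions} of
$P$ if it contains a positive multiple of $w-v$ for every ordered pair $(v,w)$
of adjacent vertices. We write $D_v$ for the set of those $f\in D$ that point
from $v$ to a neighbor of $v$.
\end{definition}

We discard the zero vector from $D$ and keep just one vector on each ray. Then
$D_v$ is in bijection with the neighbors of $v$. We assume $D\neq\emptyset$, as
otherwise $P$ is a point. Apart from the fact that a face of a face is a face,
we use two textbook properties of polytopes.

\begin{proposition}{\rm\cite[Lemma~3.6, Theorem~3.14]{Zie95}}\label{prop:cone}
If $v$ is a vertex of $P$, every point of $P$ has the form
$v+\sum_{f\in D_v}\mu_f f$ with all $\mu_f\geq0$. The edge-skeleton of $P$ is
connected.
\end{proposition}

The first assertion shows that
\begin{equation}\label{eq:expose}
a \text{ exposes } v
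\quad\Longleftrightarrow\quad a^Tf<0 \text{ for all } f\in D_v .
\end{equation}

The remaining notation is that of~\cite{EFG16} and serves only to state running
times.

\begin{definition}
A rational polytope $P$ is \emph{well-described}, with $\enc{P}=d+\varphi$, if
it is the solution set of some system of linear inequalities, each of encoding
length at most a given number $\varphi$. For rational $D$, put $\enc{D}=d+\nu$,
where $\nu$ bounds the encoding length of each vector of $D$.
\end{definition}

Let $\LP(L)$ be an increasing polynomial that bounds the time to solve an
explicit linear program of encoding length $L$, that is, to find a basic optimal
solution or report that there is none. Let $\OO$ be an increasing polynomial
such that $\OO(\enc{P})$ bounds the time of the oracle conversions
of~\cite{GLS93}. As in~\cite{EFG16}, we count oracle Turing machine steps and
charge $O(d\log n)$, the number of coordinate comparisons, for a search or
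insertion in a balanced tree of vertices. The main theorem of~\cite{EFG16}
computes the edge-skeleton in time
\begin{equation}\label{eq:EFG}
O\Bigl(n|D|\bigl(\OO(\enc{P}+\enc{D})
 +\LP\bigl(d^3|D|(\enc{P}+\enc{D})\bigr)+d\log n\bigr)\Bigr).
\end{equation}

Let $\lambda$ be the largest encoding length of a vertex of $P$. Cramer's rule
gives $\lambda=O(d^2\enc{P})$. Also $\lambda=O(\OO(\enc{P}))$, because a
conversion that optimizes over $P$ has to write down its answer. We use $\OO$
only for this comparison with~\eqref{eq:EFG}.

\section{Computing the edge-skeleton}\label{sect:alg}

We explore the edge-skeleton by graph search, storing each vertex together with
a vector that exposes it. The main step, Algorithm~\ref{alg:nbrs}, takes one
such pair and produces such a pair for every neighbor.

All our linear programs have the same form. For $g\in D$ and $X\subseteq D$,
consider the following system in the unknown $b\in\RR^d$:
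\[
W(g,X):\qquad b^Tg=0,\qquad
b^Tf\leq-1\quad\text{for all } f\in X\setminus\{g\}.
\]
We tilt a solution $b$ to $b+\eps g$, with $\eps>0$ so small that
\begin{equation}\label{eq:eps}
(b+\eps g)^Tf<0\quad\text{for all } f\in D \text{ with } b^Tf<0 .
\end{equation}
Specifically, $\eps$ is the minimum of $|b^Tf|/(1+|g^Tf|)$ over these $f$, or
$1$ if there are none.

The algorithm keeps a set $S$ of surviving candidates and a subset $F$ of
confirmed ones. A \emph{round} is one pass through its loop.

\begin{algorithm}[ht]
\Input{$\OPT_P$, the set $D$, a vertex $v$, a vector $a$ exposing $v$}
\Output{Every neighbor of $v$, with a vector exposing it}
\BlankLine
$S\leftarrow\{f\in D \mid a^Tf<0\}$;\quad $F\leftarrow\emptyset$\;
\While{$S\neq F$}{
  Pick any $e\in S\setminus F$\;
  \eIf{$W(e,F)$ has no solution}{
    Delete $e$ from $S$\;
  }{
    $c\leftarrow$ a solution of $W(e,F)$\;
    $g\leftarrow$ the $f\in S$ with lexicographically largest
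       $(c^Tf,f_1,\dots,f_d)/|a^Tf|$\;
    $b\leftarrow$ a solution of $W(g,S)$\;
    $w\leftarrow\OPT_P(b+\eps g)$\;
    \eIf{$w=v$}{
      Delete $g$ from $S$\;
    }{
      Add $g$ to $F$ and report $(w,\,b+\eps g)$\;
    }
  }
}
\caption{Neighbors$(v,a)$}\label{alg:nbrs}
\end{algorithm}

The first lemma explains the oracle call.

\begin{lemma}\label{lem:test}
Let $v$ be a vertex, let $g\in D$, and let $b$ solve $W(g,D_v)$. Let $w$ be the
neighbor of $v$ in direction $g$ if $g\in D_v$, and let $w=v$ otherwise. Then
$b+\eps g$ exposes $w$.
\end{lemma}

\begin{proof}
Write $x\in P$ as in Proposition~\ref{prop:cone}. Then $b^Tx\leq b^Tv$, with
equality exactly when $\mu_f=0$ for all $f\neq g$. Hence the face of $P$ on
which $b$ is maximal is the segment $[v,w]$, possibly a single point.

Consider an edge leaving $w$ in a direction $f\in D_w$. If it leaves this face,
then $b^Tf<0$, so $(b+\eps g)^Tf<0$ by~\eqref{eq:eps}. Otherwise it leads back
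to $v$, so $f$ is a negative multiple of $g$ and
$(b+\eps g)^Tf=\eps\,g^Tf<0$. Now apply~\eqref{eq:expose} at $w$.
\end{proof}

The second lemma shows that every round settles one candidate.

\begin{lemma}\label{lem:nbrs}
Algorithm~\ref{alg:nbrs} stops after at most $|D|$ rounds. It reports exactly
the neighbors of $v$, each once and with a vector exposing it.
\end{lemma}

\begin{proof}
We show that each round preserves the invariant
\[
F\subseteq D_v\subseteq S
\]
and removes one element from $S\setminus F$. The invariant holds initially
by~\eqref{eq:expose}.

If $e\in D_v$, some linear function is maximal exactly on the edge leaving $v$
in direction $e$. A positive multiple of it solves $W(e,D_v)$, and hence
$W(e,F)$. So when $W(e,F)$ has no solution, deleting $e$ is correct.

Now let $c$ solve $W(e,F)$. The points $\bar f=f/|a^Tf|$, for $f\in S$, are
distinct and satisfy $a^T\bar f=-1$. The choice of $g$ gives
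$c^T\bar g\geq c^T\bar e=0$, whereas $c$ is negative on $F$. Thus $g\notin F$.

The point $\bar g$ is what remains of $\conv\{\bar f\mid f\in S\}$ after
maximizing $c^Tx,x_1,\dots,x_d$ in turn, so it is a vertex of this polytope.
Choose $u\in\RR^d$ and $\beta\in\RR$ with $u^T\bar g=\beta>u^T\bar f$ for all
$f\in S\setminus\{g\}$. Since $(u+\beta a)^T\bar f=u^T\bar f-\beta$, a positive
multiple of $u+\beta a$ solves $W(g,S)$. So the algorithm does find a vector
$b$.

As $D_v\subseteq S$, this $b$ solves $W(g,D_v)$, and Lemma~\ref{lem:test}
applies. If $g\notin D_v$, the oracle returns $v$ and $g$ is deleted. If
$g\in D_v$, then $g$ enters $F$, and the neighbor in direction $g$ is reported
with a vector exposing it. This proves the claim about rounds. On termination,
$F=D_v=S$.
\end{proof}

It remains to start the search and add up the costs.

\begin{theorem}\label{thm:main}
Let $P\subseteq\RR^d$ be a well-described polytope with $n$ vertices. From
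$\OPT_P$ and a superset $D$ of its edge directions, the edge-skeleton of $P$ can
be computed with at most $1+n|D|$ oracle calls, in oracle total polynomial time
\[
O\Bigl(n|D|\bigl(\lambda+\LP(d^3|D|\enc{D})+d\log n\bigr)\Bigr).
\]
In particular, it can be computed within the bound~\eqref{eq:EFG}.
\end{theorem}

\begin{proof}
Let $\rho$ be the largest ratio $|f_i/f_j|$ with $f\in D$ and $f_j\neq0$. Put
$t=1+\rho$ and $a_0=(1,t,\dots,t^{d-1})$. For $f\in D$, the last nonzero term of
$a_0^Tf$ outweighs the sum of the earlier ones, because
$\rho(1+t+\dots+t^{k-1})=t^k-1$. So $a_0$ is orthogonal to no edge. The face on
which it is maximal therefore has no edge, and $a_0$ exposes the vertex
$v_0=\OPT_P(a_0)$.

Run Algorithm~\ref{alg:nbrs} on $(v_0,a_0)$, and then on each reported pair
whose vertex has not been seen before. When $w$ is reported from $v$, output the
edge $\{v,w\}$ if $v$ precedes $w$ lexicographically. By Lemma~\ref{lem:nbrs}
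and connectivity, every vertex is processed once and every edge is output once.
There are at most $n|D|$ rounds in all.

A round makes at most one oracle call. Reading the answer, which is a vertex,
and looking it up cost $O(\lambda+d\log n)$. A round also solves at most two
linear programs of encoding length $O(|D|\enc{D})$, and performs $O(d|D|)$
further arithmetic operations and comparisons.

We check that these operations fit in the bound at their bit cost. The systems
$W$ are built from vectors of $D$ alone, so bitsizes do not accumulate during
the search. By Cramer's rule their basic solutions, like $a_0$, have encoding
length $O(L)$, where $L=d^2\enc{D}$. Every number we compute arises in a bounded
number of operations from coordinates and (partial) inner products of these
vectors and vectors of $D$, so it too has $O(L)$ bits. One operation on such
numbers is a special case of a linear program of length $O(L)$. As $\LP$ is a
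polynomial of degree at least one, the operations of a round cost
$O(d|D|\,\LP(L))=O(\LP(d^3|D|\enc{D}))$. Finally, initializing $S$ costs no more
than a round, and removing repeated directions from $D$ and forming $a_0$ cost
no more than $|D|$ rounds.
\end{proof}

\begin{example}
Let $P=[0,1]^2$, let $D$ consist of the eight nonzero vectors in
$\{-1,0,1\}^2$, and take $v=(0,0)$ and $a=(-1,-2)$. Initially
$S=\{(1,0),(1,1),(0,1),(-1,1)\}$. One possible run is shown below.
\[
\begin{array}{cccccl}
e & c & g & b & b+\eps g & \text{outcome}\\ \hline
(1,0) & (0,0)  & (1,0)  & (0,-1)  & (1/2,-1)    & \text{neighbor } (1,0)\\
(0,1) & (-1,0) & (-1,1) & (-1,-1) & (-3/2,-1/2) & g \text{ is deleted}\\
(0,1) & (-1,0) & (0,1)  & (-1,0)  & (-1,1/2)    & \text{neighbor } (0,1)\\
(1,1) & \text{none} & & & & e \text{ is deleted}
\end{array}
\]
The true direction $(0,1)$ starts in the interior of the cone of candidates. It
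becomes extreme, and can be tested, once $(-1,1)$ is gone.
\end{example}

\subsection{The edge-skeleton on the real RAM}

Emiris, Fisikopoulos and G\"artner ask for a \emph{strongly} total polynomial
algorithm, whose number of arithmetic operations is independent of bitsizes. The
proof above reduces this question to ordinary linear programming.

\begin{corollary}\label{cor:ram}
Suppose that any system of at most $m$ linear inequalities in $d$ unknowns can
be solved, or found infeasible, in $T(m,d)$ real RAM operations. Then, for real
$P$ and $D$, the edge-skeleton can be computed with at most $1+n|D|$ oracle
calls and
\[
O\bigl(n|D|\,(T(|D|+1,d)+d|D|+d\log n)\bigr)
\]
real RAM operations.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:test} and~\ref{lem:nbrs} and the choice of $a_0$ are valid over
the reals, whichever solutions $b$ and $c$ are used. Each system $W$ amounts to
at most $|D|+1$ inequalities. The other operations were counted in the proof of
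Theorem~\ref{thm:main}.
\end{proof}

A strongly polynomial algorithm for linear programming was recently announced by
OpenAI~\cite{Ope26}. A subsequent preprint of Li, Tang and
Fang~\cite[Theorem~1]{LTF26} states the deterministic bound
$T(m,d)=O(dm^2+m^{50})$ for arbitrary real data. Granting either result,
Corollary~\ref{cor:ram} answers the question affirmatively. We have not verified
these preprints, and Theorem~\ref{thm:main} does not depend on them.

\section{Concluding remarks}\label{sect:concl}

When the edge directions are known, one optimization query per vertex and
direction is enough to find the edge-skeleton, and explicit linear programs tell
us which queries to ask. Some linear programming is inherent in the problem.
For a finite set $A$ and a point $p\notin A$, the polytope $\conv(A\cup\{p\})$
has an obvious oracle, and the pairwise differences of its points $A\cup\{p\}$
cover its edge directions. Its vertex list decides whether $p\in\conv(A)$.

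We have not revisited the space bound that~\cite{EFG16} gives for a reverse
search variant. Concerning queries, it would be interesting to know whether
their number can be made polynomial in $n$ and $d$ alone, however redundant $D$
is, while the running time stays total polynomial.

\begin{thebibliography}{CKM97}

\bibitem[CKM97]{CKM97}
S.~Collart, M.~Kalkbrener, and D.~Mall.
\newblock Converting bases with the Gr\"obner walk.
\newblock {\em J. Symbolic Computation}, 24:465--469, 1997.

\bibitem[Cla94]{Cla94}
K.L. Clarkson.
\newblock More output-sensitive geometric algorithms.
\newblock In {\em Proc.\ 35th IEEE Symp.\ on Foundations of Computer Science},
  pages 695--702, 1994.

\bibitem[DP19]{DP19}
A.~Deza and L.~Pournin.
\newblock A linear optimization oracle for zonotope computation.
\newblock arXiv:1912.02439, 2019.

\bibitem[EFG16]{EFG16}
I.Z. Emiris, V.~Fisikopoulos, and B.~G\"artner.
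\newblock Efficient edge-skeleton computation for polytopes defined by oracles.
\newblock {\em J. Symbolic Computation}, 73:139--152, 2016. arXiv:1412.3987.

\bibitem[FJT07]{FJT07}
K.~Fukuda, A.N. Jensen, and R.R. Thomas.
\newblock Computing Gr\"obner fans.
\newblock {\em Mathematics of Computation}, 76:2189--2212, 2007.

\bibitem[Fuk04]{Fuk04}
K.~Fukuda.
\newblock From the zonotope construction to the Minkowski addition of convex
  polytopes.
\newblock {\em J. Symbolic Computation}, 38:1261--1272, 2004.

\bibitem[GLS93]{GLS93}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\newblock {\em Geometric Algorithms and Combinatorial Optimization}.
\newblock Springer, 2nd edition, 1993.

\bibitem[LTF26]{LTF26}
Y.~Li, J.~Tang, and C.~Fang.
\newblock Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations.
\newblock arXiv:2612.15390, 2026.

\bibitem[Ope26]{Ope26}
OpenAI.
\newblock Preprint on strongly polynomial linear programming, 2026.
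\newblock Cited as reported in~\cite{LTF26}.

\bibitem[OR07]{OR07}
S.~Onn and U.G. Rothblum.
\newblock The use of edge-directions and linear programming to enumerate
  vertices.
\newblock {\em J. Combinatorial Optimization}, 14:153--164, 2007.

\bibitem[Zie95]{Zie95}
G.M. Ziegler.
\newblock {\em Lectures on Polytopes}.
\newblock Springer, 1995.

\end{thebibliography}

\end{document}
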